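\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm,hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\newcommand{\E}{\mathbb{E}}
\newcommand{\W}{\mathsf{W}}
\newcommand{\J}{\mathsf{J}}
\newcommand{\sI}{\mathsf{I}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\bx}{\bm{x}}
\newcommand{\bnu}{\bm{\nu}}
\newcommand{\bpi}{\bm{\pi}}
\newcommand{\sa}{\mathsf{a}}
\newcommand{\sfb}{\mathsf{b}}
\newcommand{\MMSE}{\mathsf{MMSE}}
\newcommand{\Ov}{\mathrm{Overlap}}
\DeclareMathOperator{\atanh}{atanh}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\sign}{sign}

\title{Optimal Community Detection with Contextual\\ Multilayer Networks of Arbitrary Degrees}
\author{Claude}
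\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the estimation of two balanced communities among $n$ subjects from several networks and high dimensional Gaussian covariates. Ma and Nandy found the limiting minimum mean square error (MMSE) when all average degrees diverge and all layers share their labels. We remove the degree assumption, and we allow the labels of different layers to be correlated along any fixed tree. We obtain the exact limits of the MMSE, the optimal overlap and the mutual information, at all parameter values, in terms of one distributional fixed point. We also give an algorithm that comes arbitrarily close to the optimal MMSE and overlap in $n^2(\log n)^{O(1)}$ operations, without any revealed label. For bounded degrees with covariates, earlier theorems located the detection threshold but did not determine the optimal error above it.
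\end{abstract}

\section{Introduction}

The stochastic block model (SBM) \cite{HLL} is the standard setting in which to ask how well communities can be recovered from a network. In applications, the same subjects often appear in several networks and come with many covariates. The sources may differ greatly in density, and the communities that they reflect may agree only in part. One would like to know the best accuracy that their combination allows, and how to reach it.

For one network with covariates, the threshold for detection (weak recovery) was found by Deshpande et al.~\cite{DSMM} for diverging degrees and by Lu and Sen \cite{LS} for bounded degrees. Ma and Nandy \cite{MN} treated several networks with common labels and computed the limiting MMSE, assuming that every average degree diverges. Under the same assumption, Yang, Lin and Sen \cite{YLS} obtained a variational formula for layers with correlated labels. They conjectured the thresholds of the multilayer model of \cite{CLM} and of the dynamic SBM. Spectral thresholds for Gaussian multi-view models are studied in \cite{YSL}. Gong, Huang and Li \cite{GHL} recently determined the threshold for bounded-degree networks whose labels are noisy copies of the covariate labels, and reached it with a polynomial time algorithm of high degree.

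These works leave two questions open.
\begin{itemize}
\item \emph{Optimal error at bounded degree.} What are the limiting MMSE and classification accuracy above the threshold? For a single network without covariates, the optimal accuracy and the mutual information follow from \cite{MNS,ACGP,YP}. Those proofs use tree-like neighborhoods, which the covariates destroy. For one sparse network with covariates, Duranthon and Zdeborov\'a \cite{DZ} conjectured that a hybrid of belief propagation and approximate message passing (AMP--BP) is optimal.
\item \emph{Efficient optimal estimation.} Can the optimal error be reached from the data alone? The algorithm analyzed in \cite{MN} is given a small fraction of the true labels, and those of \cite{LS,GHL} guarantee only a positive correlation.
\end{itemize}

We answer both. Our model allows bounded degrees, diverging degrees, Gaussian edge weights and any mixture of these. It contains the models of \cite{MN,GHL} and the multilayer and dynamic models of \cite{YLS}.
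\begin{itemize}
\item \emph{Exact limits.} We determine the asymptotic MMSE, optimal overlap and mutual information (Theorem \ref{thm:main}). The detection threshold follows, including the critical case (Theorem \ref{thm:threshold}).
\item \emph{An optimal algorithm.} We attain these errors, to any fixed precision, in $n^2(\log n)^{O(1)}$ operations (Theorem \ref{thm:alg}).
\end{itemize}

The main technical device is a message passing scheme that never uses the same color class of subjects twice along a chain of messages. Its updates are exactly conditionally independent, so one short argument analyzes sparse and dense sources together. Several ingredients come from earlier work. Color coding is due to \cite{AYZ}, and it is used to count self-avoiding walks in \cite{HS,GHL}. Our uniqueness proof adapts the scaling argument of Yu and Polyanskiy \cite{YP}, which rests on the stringy tree lemma of \cite{EKPS}. As in \cite{DAM,MN}, we prove optimality by integrating algorithmic bounds on derivatives of the mutual information. Refining a weak estimate by belief propagation goes back to \cite{MNS}, and our weak estimate comes from a noisy power method in the sense of \cite{HP}.

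\paragraph*{Paper organization}
Section \ref{sec:main} states the model and the results. Sections \ref{sec:fp}--\ref{sec:init} present the four ingredients of the proof, and Section \ref{sec:proof} combines them. Section \ref{sec:conc} discusses what remains open. The appendices contain the technical proofs.

\section{Detection Threshold and Optimal Estimation Error}\label{sec:main}

\subsection{Model}

Fix a tree on $[m]=\{1,\dots,m\}$ with edge weights $\rho_e\in(0,1]$. Its vertices are the \emph{layers}. Let $X=(X^1,\dots,X^m)$ be the random sign vector for which $X^1$ and the products $X^\ell X^{\ell'}$ over the edges $e=\{\ell,\ell'\}$ are independent, with means $0$ and $\rho_e$. Put $\rho_{\ell\ell'}=\E X^\ell X^{\ell'}>0$. The subjects carry i.i.d.\ copies $x_1,\dots,x_n$ of $X$. We write $\bx^\ell=(x_i^\ell)_{i\le n}$, and $\bx$ for all labels.

In layer $\ell$, each pair $i<j$ yields an observation $G^\ell_{ij}$ with law $P^\ell_{n,+}$ or $P^\ell_{n,-}$, according to the sign of $x_i^\ell x_j^\ell$. These two laws are arbitrary. Let $Q=Q_n^\ell$ be their average and write $P^\ell_{n,\pm}=(1\pm\theta)Q$, so that $|\theta|\le1$ and $\E_Q\theta=0$. Set $\theta^\ell_{ij}=\theta^\ell_{ji}=\theta(G^\ell_{ij})$. We assume the weak convergence of finite measures on $[0,1]$
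\begin{equation}\label{eq:Lambda}
\Lambda_n^\ell(\cdot):=n\,\E_Q\big[\theta^2\,\mathbf 1\{|\theta|\in\cdot\}\big]\longrightarrow\Lambda^\ell .
\end{equation}
The total masses $\lambda_{\ell,n}\to\lambda_\ell$ are the signal-to-noise ratios (SNRs). By compactness, \eqref{eq:Lambda} holds along a subsequence whenever they are bounded. Layer $\ell$ also has a $p_\ell\times n$ covariate matrix
\begin{equation}\label{eq:B}
\bm B^\ell=\sqrt{\mu_{\ell,n}/n}\;\bm v^\ell(\bx^\ell)^\top+\bm R^\ell,\qquad \mu_{\ell,n}\to\mu_\ell\ge0,\qquad p_\ell/n\to1/c_\ell\in(0,\infty),
\end{equation}
where $\bm v^\ell$ and $\bm R^\ell$ have independent $N(0,1)$ entries. Given $\bx$, all pair observations and covariate matrices are independent. We call them the data $\bm D$. A layer may lack a network ($P_+=P_-$), covariates ($\mu_{\ell,n}=0$), or both. The parameters are known.

\begin{rem}\label{rem:sbm}
For an SBM with edge probabilities $a_n/n$ and $b_n/n$, put $\bar p=(a_n+b_n)/2n$ and $\Delta=(a_n-b_n)/2n$. Then $\theta\in\{\Delta/\bar p,\,-\Delta/(1-\bar p)\}$, and the SNR is $n\Delta^2/(\bar p(1-\bar p))$, as in \cite{MN}. If it tends to $\lambda$ and $n\bar p(1-\bar p)\to\infty$, then $\Lambda=\lambda\delta_0$. If $a_n\to a$ and $b_n\to b$ with $a+b>0$, then $\Lambda=\frac{(a-b)^2}{2(a+b)}\,\delta_{|a-b|/(a+b)}$. Either sign of $a_n-b_n$ is allowed.
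\end{rem}

\begin{rem}\label{rem:bundle}
Any number of networks with common labels, even a number growing with $n$, can be viewed as one layer. If the sum of their measures $\Lambda_n$ converges to $\Lambda$, this layer satisfies \eqref{eq:Lambda} with limit $\Lambda$. See Appendix \ref{app:bundle}.
\end{rem}

\subsection{Detection Threshold}

Define
\[
\Ov_n^\ell=\sup_{\hat{\bm s}}\frac1n\,\E\big|\langle\bx^\ell,\hat{\bm s}(\bm D)\rangle\big|,\qquad
\MMSE_n^\ell=\frac1{n^2}\,\E\big\|\bx^\ell(\bx^\ell)^\top-\E[\bx^\ell(\bx^\ell)^\top\mid\bm D]\big\|_F^2 .
\]
The supremum is over estimators with values in $\{\pm1\}^n$. By convexity, it does not change if we allow values in $[-1,1]^n$ or randomization. Put $\beta_\ell=\lambda_\ell+\mu_\ell^2/c_\ell$, and call layer $\ell$ \emph{active} if $\beta_\ell>0$. Let $r$ be the spectral radius of the matrix $\mathsf A=(\rho_{\ell\ell'}^2\beta_{\ell'})_{\ell,\ell'\le m}$.

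\begin{thm}\label{thm:threshold}
For every $\ell$, the limit of $\Ov_n^\ell$ exists. It is zero if $r\le1$ and positive if $r>1$.
\end{thm}

With common labels $r=\sum_\ell\beta_\ell$, which gives the threshold $\lambda+\mu^2/c=1$ of \cite{MN}. For a star, $r=1$ is the threshold of \cite{GHL}. For a path with equal weights $\rho$ and equal SNRs $\lambda$, $r$ is $\lambda$ times the top eigenvalue of $(\rho^{2|\ell-\ell'|})$. This is the threshold conjectured for the dynamic SBM in \cite{YLS}.

\subsection{Asymptotic MMSE and Overlap}

\paragraph{A single-subject model}
A \emph{channel} is a probability measure $\nu$ on $[0,1]$. Given an input sign $X_0$, it draws $\tau\sim\nu$ and outputs $T=\pm\tau X_0$ with probabilities $(1\pm\tau)/2$. For a uniform input, $\E[X_0\mid T]=T$. Any experiment on $X_0$ that is symmetric under sign change is equivalent to the channel given by the law of its absolute posterior mean. The channel $\delta_0$ is \emph{trivial}. We write
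\[
q_d(\nu)=\int\tau^{2d}\,d\nu,\qquad q(\nu)=q_1(\nu).
\]
For a finite measure $\pi$ on $[0,1]$, let $\W(\pi)$ be the following channel. It observes the input in Gaussian noise with SNR $\pi(\{0\})$. It also observes it, independently, through $\delta_\tau$ for each point $\tau$ of a Poisson process on $(0,1]$ with intensity $\tau^{-2}\pi(d\tau)$.

Given $\bpi=(\pi_1,\dots,\pi_m)$, observe the coordinates $X^\ell$ of $X$ independently through the channels $\W(\pi_\ell)$. Let $\sI(\bpi)$ be the mutual information between $X$ and the outputs. Let $\J_\ell(\bpi)$ be the law of the absolute posterior mean of $X^\ell$, and $\J=(\J_\ell)_\ell$.

\paragraph{The fixed point}
For a channel $\nu$, define the measure $\pi_\ell(\nu)$ by
\begin{equation}\label{eq:pi}
\int\varphi\,d\pi_\ell(\nu)=\iint\tau^2\varphi(\theta\tau)\,\Lambda^\ell(d\theta)\,\nu(d\tau)+\sigma_\ell(q(\nu))\,\varphi(0),\qquad
\sigma_\ell(q)=\frac{\mu_\ell^2}{c_\ell}\,\frac{q}{1+\mu_\ell q}.
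\end{equation}
For $\bnu=(\nu_1,\dots,\nu_m)$ put $\bpi(\bnu)=(\pi_\ell(\nu_\ell))_\ell$ and $\F(\bnu)=\J(\bpi(\bnu))$. We call $\bnu$ nontrivial if some coordinate is nontrivial. Finally, with $q=q(\nu)$, let
\[
\kappa_{\ell d}=\frac{\int\theta^{2d-2}\,d\Lambda^\ell}{2d(2d-1)},\qquad
\Gamma_\ell(\nu)=\frac12\sum_{d\ge1}\kappa_{\ell d}\,(1-q_d(\nu))^2+\frac1{2c_\ell}\Big[\frac{\mu_\ell(1-q)}{1+\mu_\ell q}+\log\frac{1+\mu_\ell q}{1+\mu_\ell}\Big].
\]

\begin{thm}\label{thm:main}
The map $\F$ has exactly one nontrivial fixed point if $r>1$, and none if $r\le1$. Let $\bnu^*$ be this fixed point, or $(\delta_0,\dots,\delta_0)$ if $r\le1$. Then, for every $\ell$,
\[
\lim_{n\to\infty}\MMSE_n^\ell=1-q(\nu^*_\ell)^2,\qquad
\lim_{n\to\infty}\Ov_n^\ell=\int\tau\,d\nu^*_\ell,
\]
and
\[
\lim_{n\to\infty}\frac1nI(\bx;\bm D)=\sI(\bpi(\bnu^*))+\sum_{\ell}\Gamma_\ell(\nu^*_\ell).
\]
\end{thm}

\begin{rem}
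Take common labels and one covariate matrix. Suppose that some SBM layers have fixed parameters $(a_\ell,b_\ell)$, and that the others have diverging degrees and total SNR $\lambda_\infty$. Then every $\nu_\ell^*$ is the law of $|\tanh H|$, where
\[
H\overset{d}{=}s_*+\sqrt{s_*}\,Z+\sum_\ell\sum_{j=1}^{N_\ell}\atanh\big(\theta_\ell\,\varepsilon_{\ell j}\tanh H_{\ell j}\big),\qquad
s_*=\lambda_\infty z_*+\frac{\mu^2}{c}\frac{z_*}{1+\mu z_*},
\]
and $z_*=\E\tanh^2H$. The sum runs over the bounded-degree layers. Here $\theta_\ell=|a_\ell-b_\ell|/(a_\ell+b_\ell)$, $Z\sim N(0,1)$, $N_\ell$ is Poisson with mean $(a_\ell+b_\ell)/2$, the $\varepsilon_{\ell j}$ are signs with mean $\theta_\ell$, and the $H_{\ell j}$ are copies of $H$, all independent. The MMSE tends to $1-z_*^2$. When the sum is empty, this is Theorem 2.2 of \cite{MN}.
\end{rem}

We count real arithmetic operations, evaluations of elementary functions and random draws at unit cost. The input consists of the $\theta_{ij}^\ell$ and the $\bm B^\ell$.

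\begin{thm}\label{thm:alg}
There is a constant $C$, depending only on the limiting parameters, with the following property. For every $\delta>0$, a randomized algorithm using $O(n^2\log^Cn)$ operations returns $\hat\bx^\ell\in[-1,1]^n$ and $\hat{\bm s}^\ell\in\{\pm1\}^n$ such that, for all $\ell$ and all large $n$,
\[
\frac1{n^2}\E\big\|\bx^\ell(\bx^\ell)^\top-\hat\bx^\ell(\hat\bx^\ell)^\top\big\|_F^2\le\MMSE_n^\ell+\delta,\qquad
\frac1n\E|\langle\bx^\ell,\hat{\bm s}^\ell\rangle|\ge\Ov_n^\ell-\delta .
\]
\end{thm}

\subsection{Outline of Proof}

\paragraph{Uniqueness}
The map $\F$ is monotone and strictly subhomogeneous with respect to noise added to the input. Hence its iterates reach $\bnu^*$ from every informative start (Section \ref{sec:fp}).

\paragraph{Message passing}
We construct an algorithm whose messages follow these iterates (Section \ref{sec:mp}).

\paragraph{Optimality}
We add weak Gaussian side information. The algorithm then bounds the derivatives of the mutual information along a path from no data to full knowledge of the labels. The bounds integrate to the exact total, so they are tight (Section \ref{sec:area}).

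\paragraph{Initialization}
When $r>1$, we build an informative start from the data alone (Section \ref{sec:init}).

\section{Fixed Points of the State Evolution}\label{sec:fp}

For $\alpha\in[0,1]$ and $s\ge0$ put
\[
\bpi_{\alpha,s}(\bnu)=\big(\alpha\pi_\ell(\nu_\ell)+s\delta_0\big)_\ell,\qquad \F_{\alpha,s}(\bnu)=\J(\bpi_{\alpha,s}(\bnu)).
\]
Thus $\F=\F_{1,0}$. We write $\nu\preceq\nu'$ if $\int\varphi\,d\nu\le\int\varphi\,d\nu'$ for every continuous, convex, nondecreasing $\varphi$ on $[0,1]$. Vectors of channels are compared coordinatewise, and convergence of channels is weak convergence.

\begin{prop}\label{prop:fp}
The map $\F_{\alpha,s}$ has a $\preceq$-largest fixed point $\bnu^*(\alpha,s)$, and the following hold.
\begin{itemize}
\item[(a)] If $\F_{\alpha,s}(\bnu^0)$ is nontrivial, then all its coordinates are nontrivial, and $\F_{\alpha,s}^t(\bnu^0)\to\bnu^*(\alpha,s)$ as $t\to\infty$. In particular, there is at most one nontrivial fixed point.
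\item[(b)] $\bnu^*(\alpha,s)$ is $\preceq$-nondecreasing in $\alpha$ and $s$, and continuous on $[0,1]\times(0,\infty)$. Also, $\bnu^*(1,s)\to\bnu^*(1,0)$ as $s\downarrow0$.
\item[(c)] If $r\le1$, then $\bnu^*(1,0)$ is trivial.
\end{itemize}
\end{prop}
\begin{proof}See Appendix \ref{app:fp}.\end{proof}

\section{Color-Coded Message Passing}\label{sec:mp}

We allow side information $\bm Y_s$, with entries $Y_i^\ell=sx_i^\ell+\sqrt s\,Z_i^\ell$ for independent standard Gaussians $Z_i^\ell$. The case $s=0$ is the original model.

Let $K=\lceil\log\log n\rceil$. Split the subjects into $K$ color classes $V_1,\dots,V_K$ whose sizes differ by at most one. Color the features (rows) of each $\bm B^\ell$ in the same way. For $S\subset[K]$, let $\G_S$ be the $\sigma$-field generated by
\begin{itemize}
\item the labels and the vectors $\bm v^\ell$;
\item any auxiliary randomness that is independent of the observations given these;
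\item the observations that involve no subject and no feature with a color in $S$.
\end{itemize}

The messages $u^{t,S}_{i\ell}\in(-1,1)$ and $\hat v^{t,S}_{a\ell}\in\mathbb R$ are indexed by a time, a set of forbidden colors, a subject $i$ or feature $a$, and a layer. They are zero if the color of $i$ or $a$ lies in $S$. For a feature $a$ and a subject $i$ of color $k\notin S$, set $S'=S\cup\{k\}$ and
\begin{align}
\hat v^{t,S}_{a\ell}&=\frac{\sqrt{\mu_{\ell,n}/n}\,\sum_jB^\ell_{aj}u^{t,S'}_{j\ell}}{1+\mu_{\ell,n}\,n^{-1}\sum_j(u^{t,S'}_{j\ell})^2},\label{eq:mp1}\\
h_{i\ell}&=Y_i^\ell+\sum_{j\ne i}\atanh\big(\theta^\ell_{ij}u^{t,S'}_{j\ell}\big)+\sqrt{\mu_{\ell,n}/n}\,\sum_aB^\ell_{ai}\hat v^{t,S'}_{a\ell},\label{eq:mp2}\\
u^{t+1,S}_{i\ell}&=\frac{\E_X\big[X^\ell\exp(\sum_{\ell'}h_{i\ell'}X^{\ell'})\big]}{\E_X\big[\exp(\sum_{\ell'}h_{i\ell'}X^{\ell'})\big]}.\label{eq:mp3}
\end{align}
To compute $\bm u^{t_0,\emptyset}$ we need $\bm u^{t,S}$ only for $|S|\le2(t_0-t)$. For fixed $t_0$ the cost is $O(2^Kn^2)=O(n^2\log n)$. If each $\bm u^{0,S}$ is $\G_S$-measurable, then so are $\bm u^{t,S}$ and $\hat{\bm v}^{t,S}$.

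We say that messages $\bm u$ \emph{have limit} $\bnu$ if, for every $\ell$, the empirical law of $(x_j^\ell,u_{j\ell})_j$ converges in probability to the law of the uniform input and the output of $\nu_\ell$. For a family indexed by sets or colors, we require this along every deterministic sequence of indices.

\begin{prop}\label{prop:se}
Fix $t_0$. Suppose that the $\bm u^{0,S}$ with $|S|\le2t_0$ are $\G_S$-measurable and have limit $\bnu^0$, where no $\nu^0_\ell$ has an atom at $1$. Then, for $1\le t\le t_0$ and $|S|\le2(t_0-t)$, the messages $\bm u^{t,S}$ have limit $\F_{1,s}^t(\bnu^0)$. The same holds for their restrictions to the classes $V_k$ with $k\notin S$.
\end{prop}
\begin{proof}See Appendix \ref{app:se}.\end{proof}

\section{The Posterior Mean under Side Information}\label{sec:area}

Let $\bm D_\alpha$ retain each pair observation and each covariate row independently with probability $\alpha$. This replaces $\Lambda^\ell$ by $\alpha\Lambda^\ell$ and $1/c_\ell$ by $\alpha/c_\ell$, so the corresponding state evolution is $\F_{\alpha,s}$. For $s>0$, Propositions \ref{prop:se} and \ref{prop:fp}(a) show that message passing from zero initial messages has a limit that tends to $\bnu^*(\alpha,s)$ as $t_0\to\infty$.

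Put $I_n(\alpha,s)=n^{-1}I(\bx;\bm D_\alpha,\bm Y_s)$. Let $\bar\bx_s$ and $\Sigma_s$ be the posterior mean and covariance of $\bx\in\mathbb R^{mn}$ given $(\bm D,\bm Y_s)$. We use the identities \cite{GSV,PP}
\begin{equation}\label{eq:immse}
\partial_sI_n(1,s)=\frac1{2n}\E\|\bx-\bar\bx_s\|^2,\qquad \partial_s\,\E\|\bx-\bar\bx_s\|^2=-\E\|\Sigma_s\|_F^2 .
\end{equation}
With $\bnu^*=\bnu^*(\alpha,s)$, $q_{\ell d}=q_d(\nu_\ell^*)$ and $q_\ell=q_{\ell1}$, define
\begin{align*}
\xi(\alpha,s)&=\sI(\bpi_{\alpha,s}(\bnu^*))+\alpha\sum_\ell\Gamma_\ell(\nu^*_\ell),\\
\Upsilon(\alpha,s)&=\sum_\ell\Big\{\frac12\sum_{d\ge1}\kappa_{\ell d}(1-q_{\ell d}^2)+\frac1{2c_\ell}\Big[\mu_\ell(1-q_\ell)+\log\frac{1+\mu_\ell q_\ell}{1+\mu_\ell}\Big]\Big\}.
\end{align*}

\begin{lem}\label{lem:deriv}
For $s>0$ and $0<\alpha<1$, the derivatives $\partial_\alpha I_n(\alpha,s)$ are uniformly bounded, and $\limsup_n\partial_\alpha I_n(\alpha,s)\le\Upsilon(\alpha,s)$.
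\end{lem}

\begin{lem}\label{lem:bethe}
On $[0,1]\times(0,\infty)$ we have $\partial_\alpha\xi=\Upsilon$ and $\partial_s\xi=\frac12\sum_\ell(1-q_\ell)$.
\end{lem}

Both lemmas are proved in Appendix \ref{app:area}.

\begin{prop}\label{prop:post}
For every $s>0$ we have $I_n(1,s)\to\xi(1,s)$. Moreover, for every $\ell$, in probability,
\[
\frac1n\|\bar\bx_s^\ell\|^2\to q(\nu^*_\ell(1,s)),\qquad \frac1n\|\bar\bx_s^\ell\|_1\to\int\tau\,d\nu_\ell^*(1,s).
\]
\end{prop}
\begin{proof}
We have $I_n(0,s)=\xi(0,s)$ exactly. The two lemmas and Fatou's lemma therefore give $\limsup_nI_n(1,s)\le\xi(1,s)$.

The posterior mean is at least as accurate as message passing. Hence
\begin{equation}\label{eq:mmseub}
\limsup_n\frac1n\E\|\bx^\ell-\bar\bx_s^\ell\|^2\le1-q(\nu_\ell^*(1,s)).
\end{equation}
By \eqref{eq:immse} and Lemma \ref{lem:bethe}, it follows that for $s'>s$,
\[
\limsup_n\,[I_n(1,s')-I_n(1,s)]\le\xi(1,s')-\xi(1,s).
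\]
Let $s'\to\infty$. Then $I_n(1,s')$, which lies between $I_n(0,s')$ and the entropy $H(X)$, tends to $H(X)$ uniformly in $n$. So does $\xi(1,s')$, because $\nu_\ell^*(1,s')\to\delta_1$ and $\Gamma_\ell(\delta_1)=0$. Thus $\liminf_nI_n(1,s)\ge\xi(1,s)$.

The functions $I_n(1,\cdot)$ are concave and their limit is differentiable, so their derivatives converge. Therefore \eqref{eq:mmseub} holds with a limit and with equality, for every $\ell$. Let $\bm u=\bm u^{t_0,\emptyset}$ be the output of message passing. By orthogonality,
\[
\frac1n\E\|\bm u_{\cdot\ell}-\bar\bx_s^\ell\|^2=\frac1n\E\|\bm u_{\cdot\ell}-\bx^\ell\|^2-\frac1n\E\|\bx^\ell-\bar\bx_s^\ell\|^2 .
\]
The right side vanishes as $n\to\infty$ and then $t_0\to\infty$. The remaining claims now follow from the limit of $\bm u$.
\end{proof}

\section{Initialization without Side Information}\label{sec:init}

In this section $r>1$ and $s=0$. Fix an active layer $o$, and put $N=\log n$ and $\bm e=\bx^o/\sqrt n$. Deleting $o(n)$ subjects and features leaves an instance of the model with the same limiting parameters. After such a deletion, $n$ and $\bm e$ refer to the subjects that remain. Constants depend only on the limiting parameters. The proofs of the next three results are in Appendix \ref{app:init}.

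\begin{lem}\label{lem:M}
There is an $n\times n$ matrix $M=M(\bm D)$, which can be applied to a vector in $O(n^2N^C)$ operations, such that with probability $1-O(n^{-1/4})$,
\[
\langle\bm e,M\bm e\rangle\ge\tfrac34,\qquad\|M\bm e\|\le C_0,\qquad\|M\|_F^2\le nN^{-10}.
\]
\end{lem}

\begin{lem}\label{lem:W}
By setting aside $\lceil n/N^2\rceil$ subjects or features, one can build a \emph{probe matrix} $W$ that is independent of the remaining data given $\bx$. It can be applied to a vector in $O(n^2)$ operations. For all fixed $\bm w,\bm w'$,
\[
\E[W\mid\bx]=\bm e\bm e^\top,\qquad\Var\big(\langle\bm w,W\bm w'\rangle\mid\bx\big)\le CN^2n^{-1}\|\bm w\|^2\|\bm w'\|^2 .
\]
Probe matrices built from disjoint sets are independent given $\bx$.
\end{lem}

Alternating $M$ with fresh probe matrices gives a weak estimate.

\begin{prop}\label{prop:weak}
There are a constant $\gamma\in(0,1)$ and a randomized algorithm using $O(n^2N^C)$ operations that returns $\bm w\in[-1,1]^n$ with $\sum_jw_j=0$, such that $|\langle\bm w,\bx^o\rangle|\ge2\gamma n$ with probability $1-O(1/N)$.
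\end{prop}

We now define the initial messages. Fix $t_0$, set aside one probe matrix $W_0$, and color the remaining instance as in Section \ref{sec:mp}. For each $S$ with $|S|\le2t_0$, apply Proposition \ref{prop:weak} to the data with the colors in $S$ deleted. Pad the result with zeros to get $\bm w^S$, and put
\[
\hat\gamma_S=\max\big\{\gamma,\ |n^{-1}\langle\bm w^S,W_0\bm w^S\rangle|^{1/2}\big\},\qquad\epsilon_S=\sign\langle\bm w^S,W_0\bm w^\emptyset\rangle .
\]
For $j$ with color outside $S$, draw independent signs $y^S_j$ with means $\gamma w_j^S/\hat\gamma_S$, and set $u^{0,S}_{jo}=\gamma\epsilon_Sy_j^S$. All other initial messages are zero.

\begin{prop}\label{prop:init}
Let $\nu^0_o=\delta_\gamma$, and $\nu^0_\ell=\delta_0$ for $\ell\neq o$. Started from these messages, the recursion \eqref{eq:mp1}--\eqref{eq:mp3} returns $\bm u^{t_0,\emptyset}$ which, after multiplication by a single random sign, has limit $\F^{t_0}(\bnu^0)$.
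\end{prop}
\begin{proof}
Put $\gamma_S=n^{-1}\langle\bm w^S,\bx^o\rangle$. There are at most $(K+1)^{2t_0}=o(N)$ sets $S$. Hence, with probability tending to one, $|\gamma_S|\ge\frac32\gamma$ for all of them. By Lemma \ref{lem:W}, also $n^{-1}\langle\bm w^S,W_0\bm w^{S'}\rangle=\gamma_S\gamma_{S'}+o(1)$ simultaneously for all $S,S'$, with probability tending to one. On these events, $\hat\gamma_S=|\gamma_S|+o(1)$ and $\epsilon_S=\sign(\gamma_S)\sign(\gamma_\emptyset)$.

For $s=0$, the recursion is odd in the initial messages. Up to the global sign $\sign(\gamma_\emptyset)$, we may therefore replace $\epsilon_S$ by $\sign(\gamma_S)$. The modified messages are $\G_S$-measurable, where $W_0$ counts as auxiliary randomness. The averages over $j$ of $x_j^o$, $y_j^S$ and $\sign(\gamma_S)x_j^oy_j^S$ tend in probability to $0$, $0$ and $\gamma$. So these messages have limit $\bnu^0$, and Proposition \ref{prop:se} applies.
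\end{proof}

\section{Proof of Theorems \ref{thm:threshold}--\ref{thm:alg}}\label{sec:proof}

Let $\bnu^*=\bnu^*(1,0)$. We have $0\le I_n(1,s)-I_n(1,0)\le ms/2$. By Proposition \ref{prop:fp}(b), $\xi(1,s)\to\xi(1,0)$ as $s\downarrow0$. Proposition \ref{prop:post} thus gives the limit of the mutual information.

\paragraph{Lower bounds on the error}
By \eqref{eq:immse}, $\int_0^\infty\E\|\Sigma_s\|_F^2\,ds\le mn$. Let $\Sigma_s^\ell$ be the diagonal block of layer $\ell$. For any estimator $\hat{\bm s}(\bm D)\in[-1,1]^n$,
\[
\E|\langle\bx^\ell,\hat{\bm s}\rangle|\le\E\|\bar\bx_s^\ell\|_1+\big(\E\,\hat{\bm s}^\top\Sigma^\ell_s\hat{\bm s}\big)^{1/2}\le\E\|\bar\bx_s^\ell\|_1+\big(n\,\E\|\Sigma_s\|_F\big)^{1/2}.
\]
Since side information can only lower the MMSE, we also have
\[
1-\MMSE_n^\ell\le\frac1{n^2}\E\big\|\bar\bx_s^\ell(\bar\bx_s^\ell)^\top+\Sigma_s^\ell\big\|_F^2\le\frac1{n^2}\E\|\bar\bx_s^\ell\|^4+\frac3n\E\|\Sigma_s\|_F .
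\]
Average both inequalities over $s\in[\epsilon,2\epsilon]$. The average of $\E\|\Sigma_s\|_F$ is at most $\sqrt{mn/\epsilon}$. Let $n\to\infty$ and then $\epsilon\to0$. Propositions \ref{prop:post} and \ref{prop:fp}(b) give
\begin{equation}\label{eq:converse}
\limsup_n\Ov_n^\ell\le\int\tau\,d\nu_\ell^*,\qquad\liminf_n\MMSE_n^\ell\ge1-q(\nu_\ell^*)^2 .
\end{equation}

\paragraph{Upper bounds on the error}
If $r\le1$, then $\bnu^*$ is trivial by Proposition \ref{prop:fp}(c). By \eqref{eq:converse}, $\hat\bx^\ell=0$ and any fixed $\hat{\bm s}^\ell$ are asymptotically optimal.

Let $r>1$. Proposition \ref{prop:weak} and \eqref{eq:converse} show that $\nu_o^*$ is nontrivial. By Proposition \ref{prop:fp}(a), all $\nu^*_\ell$ are nontrivial, and $\bnu^*$ is the only nontrivial fixed point. Run the algorithm of Proposition \ref{prop:init} and let $\hat\bx^\ell=\bm u^{t_0,\emptyset}_{\cdot\ell}$, with zeros for any subjects set aside. The total cost is $O(n^2\log^Cn)$, with $C$ independent of $t_0$. Put $\bnu^{t_0}=\F^{t_0}(\bnu^0)$. Then
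\[
\frac1{n^2}\E\big\|\bx^\ell(\bx^\ell)^\top-\hat\bx^\ell(\hat\bx^\ell)^\top\big\|_F^2\longrightarrow1-q(\nu_\ell^{t_0})^2 .
\]
Let $\hat s_j^\ell$ be independent signs with means $\phi(\hat x_j^\ell)$, where $\phi(u)=\max\{-1,\min\{1,u/\epsilon\}\}$. For the output $T$ of $\nu^{t_0}_\ell$,
\[
\frac1n\E|\langle\bx^\ell,\hat{\bm s}^\ell\rangle|\longrightarrow\E[T\phi(T)]\ge\int\tau\,d\nu_\ell^{t_0}-\epsilon .
\]
Since $o$ is active, $\F(\bnu^0)$ is nontrivial, and so $\bnu^{t_0}\to\bnu^*$. Taking $t_0$ large and $\epsilon$ small matches \eqref{eq:converse}. All three theorems follow. \qed

\section{Concluding Remarks}\label{sec:conc}

For two balanced communities, the optimal error is thus efficiently attainable at every density and every SNR. Our algorithm is a color-coded relative of AMP--BP. We have not analyzed the AMP--BP iteration itself, so the conjecture of \cite{DZ} about that particular iteration remains open. The exponent $C$ in our running time grows as $r\downarrow1$, and we make no claim about practical performance.

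The proof of uniqueness uses both the sign symmetry of the labels and their tree structure. With more communities uniqueness can fail \cite{GP}, and other ideas will be needed. Adapting to unknown parameters is another natural problem.

\appendix

\section{Proof of Results in Sections \ref{sec:main} and \ref{sec:fp}}\label{app:fp}

\subsection{Operations on Channels}

Let $\eta\circ\nu$ be the law of $\eta\tau$ for $\tau\sim\nu$. This is the channel $\nu$ preceded by multiplication with a random sign of mean $\eta$. Let $\nu*\nu'$ be the channel that passes one input independently through both $\nu$ and $\nu'$. If $T,T'$ are their outputs on independent uniform inputs, Bayes' rule gives, for even $\varphi$,
\begin{equation}\label{eq:conv}
\int\varphi\,d(\nu*\nu')=\E\Big[(1+TT')\,\varphi\Big(\frac{T+T'}{1+TT'}\Big)\Big].
\end{equation}
For $\zeta\in\mathbb R$ put $\chi_\zeta(\tau)=\sqrt{1-\tau^2}\cos(\zeta\atanh\tau)$, with $\chi_\zeta(1)=0$. The transform $\int\chi_\zeta\,d\nu$ is multiplicative under $*$, by \eqref{eq:conv}. It determines $\nu$, by Fourier uniqueness on $[0,1)$ and the total mass. The exponential formula for Poisson processes gives
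\begin{equation}\label{eq:LK}
\int\chi_\zeta\,d\W(\pi)=\exp\int\frac{\chi_\zeta(\tau)-1}{\tau^2}\,\pi(d\tau).
\end{equation}
The integrand on the right is continuous, with value $-(1+\zeta^2)/2$ at $0$. Since the space of channels is compact, $*$ and $\W$ are continuous. Also, $\W(\pi+\pi')=\W(\pi)*\W(\pi')$.

Root the tree of layers at $\ell$. Then $\J_\ell(\bpi)$ is the value at the root of the recursion
\begin{equation}\label{eq:tree}
\omega_k=\W(\pi_k)*(\rho_{kk_1}\circ\omega_{k_1})*\dots*(\rho_{kk_b}\circ\omega_{k_b}),
\end{equation}
where $k_1,\dots,k_b$ are the children of $k$. Hence $\F_{\alpha,s}(\bnu)$ is jointly continuous in $(\alpha,s,\bnu)$.

We need a second order. For $0\le z<1$ put
\[
f_\nu(z)=\int\frac{\tau^2}{1-z\tau^2}\,d\nu=\sum_{d\ge1}q_d(\nu)z^{d-1},
\]
and write $\nu\le\nu'$ if $f_\nu\le f_{\nu'}$. This is the $\chi^2$ form of the less noisy order \cite{MP}. Both orders are antisymmetric and are preserved by mixtures and limits. Also, $\preceq$ implies $\le$.

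\begin{lem}\label{lem:order}
Let $\eta\in[0,1]$.
\begin{itemize}
\item[(i)] If $\nu\preceq\nu'$ and $\nu\ne\nu'$, then $f_{\nu'}-f_\nu\ge q(\nu')-q(\nu)>0$.
\item[(ii)] The operations $*$ and $\eta\circ{}$ are monotone in both orders. Moreover, $1-q(\nu*\nu')\ge(1-q(\nu))(1-q(\nu'))$.
\item[(iii)] $\eta\circ(\nu*\nu')\preceq(\eta\circ\nu)*(\eta\circ\nu')$.
\item[(iv)] $\F_{\alpha,s}$ is monotone in both orders, and $\eta\circ\F_{\alpha,s}(\bnu)\preceq\F_{\alpha,s}(\eta\circ\bnu)$.
\end{itemize}
\end{lem}
\begin{proof}
(i) The functions $\tau^{2d}$ and $d(2d-1)\tau^2-\tau^{2d}$ are convex and nondecreasing on $[0,1]$. Hence $0\le q_d(\nu')-q_d(\nu)\le d(2d-1)(q(\nu')-q(\nu))$. As the moments determine a channel, (i) follows.

(ii) For $\eta\circ{}$, use the definition of $\preceq$ and the identity $f_{\eta\circ\nu}(z)=\eta^2f_\nu(\eta^2z)$. If $\varphi$ is even and convex on $[-1,1]$, then so is $t\mapsto\E[(1+tT')\varphi(\frac{t+T'}{1+tT'})]$. So $*$ is $\preceq$-monotone.

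Next, if the input has prior mean $a\in(-1,1)$, a direct computation shows that its MMSE given the output of $\nu$ is
\[
(1-a^2)-(1-a^2)^2f_\nu(a^2).
\]
Thus $\nu\le\nu'$ means that $\nu'$ has the smaller MMSE under every prior. Observing another channel first only changes the prior, so $*$ is $\le$-monotone. The displayed quantity is at least $(1-a^2)(1-q(\nu))$. Averaging over the output $a$ of $\nu'$ gives the last claim.

(iii) This is the stringy tree lemma of \cite{EKPS}, whose proof is short. By bilinearity and continuity, take $\nu=\delta_a$ and $\nu'=\delta_b$ with $1>a\ge b$. Both sides are two-point laws with mean $\eta a$. The atoms on the left are $\eta\frac{a-b}{1-ab}$ and $\eta\frac{a+b}{1+ab}$. They lie between the atoms on the right, which are $\eta\frac{a-b}{1-\eta^2ab}$ and $\eta\frac{a+b}{1+\eta^2ab}$. This gives the convex order.

(iv) Let $\mathsf N_\Lambda(\nu)$ be $\W$ applied to the first term of \eqref{eq:pi}, with $\Lambda$ in place of $\Lambda^\ell$. Suppose that $\Lambda$ is supported away from $0$. By \eqref{eq:LK}, $\mathsf N_\Lambda(\nu)$ is the mixture of the channels $(\theta_1\circ\nu)*\dots*(\theta_b\circ\nu)$ over a Poisson process $\{\theta_j\}$ of intensity $\theta^{-2}\Lambda(d\theta)$. By (ii) and (iii), $\mathsf N_\Lambda$ is monotone in both orders, and $\eta\circ\mathsf N_\Lambda(\nu)\preceq\mathsf N_\Lambda(\eta\circ\nu)$. These facts extend to all $\Lambda$ by continuity.

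The case $\Lambda=y\delta_0$, $\nu=\delta_1$ gives $\eta\circ\W(y\delta_0)\preceq\W(\eta^2y\delta_0)$. The channel $\W(y\delta_0)$ increases with $y$, and $\sigma_\ell$ is nondecreasing with $\eta^2\sigma_\ell(q)\le\sigma_\ell(\eta^2q)$. So both assertions hold for the map
\[
\nu\mapsto\W(\alpha\pi_\ell(\nu)+s\delta_0)=\mathsf N_{\alpha\Lambda^\ell}(\nu)*\W\big((\alpha\sigma_\ell(q(\nu))+s)\delta_0\big).
\]
By (ii) and (iii), they pass through the recursion \eqref{eq:tree}.
\end{proof}

\subsection{Proof of Proposition \ref{prop:fp}}

Write $F=\F_{\alpha,s}$. The iterates of $(\delta_1,\dots,\delta_1)$ are $\preceq$-decreasing, so their moments converge. Their limit $\bnu^*$ is a fixed point, and it dominates every other fixed point.

(a) By \eqref{eq:tree}, $\J_\ell(\bpi)\succeq\rho_{\ell\ell'}\circ\W(\pi_{\ell'})$. So either all coordinates of $\J(\bpi)$ are nontrivial or none is. The map $F$ depends only on the active coordinates. It is constant if $\alpha=0$ or no layer is active, and we exclude these cases.

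Let $\bnu$ and $\bnu'$ be nontrivial fixed points. Let $\eta$ be the largest number in $[0,1]$ with $\eta\circ\nu_\ell\le\nu'_\ell$ for all active $\ell$. It is positive, because $f_{\eta\circ\nu_\ell}\le\eta^2/(1-\eta^2)$ and $f_{\nu'_\ell}\ge q(\nu'_\ell)>0$. Suppose that $\eta<1$. For active $\ell$, Lemma \ref{lem:order}(iv) gives
\[
\eta\circ\nu_\ell\ \preceq\ F(\eta\circ\bnu)_\ell\ \le\ \nu'_\ell .
\]
The first channel is supported in $[0,\eta]$. The second dominates $\W(\pi)$ for some $\pi\ne0$. The support of $\W(\pi)$ contains $1$, since it includes a Gaussian observation or an unbounded Poisson number of informative ones. So the first two channels differ. By Lemma \ref{lem:order}(i), there is $\epsilon>0$ with $f_{\eta\circ\nu_\ell}+\epsilon\le f_{\nu'_\ell}$ on $[0,1)$, for all active $\ell$.

The function $(\eta',z)\mapsto f_{\eta'\circ\nu_\ell}(z)$ is uniformly continuous on $[0,\frac{1+\eta}2]\times[0,1)$. Hence $\eta$ can be increased, which is a contradiction. Thus $\nu_\ell\le\nu'_\ell$ for active $\ell$. By symmetry the active coordinates agree, and so $\bnu=\bnu'$.

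Now let $F(\bnu^0)$ be nontrivial, and choose $\eta>0$ with $\eta\circ\bnu^*\le F(\bnu^0)$. Since $\eta\circ\bnu^*\preceq F(\eta\circ\bnu^*)$, the iterates of $\eta\circ\bnu^*$ increase to a fixed point. It is nontrivial if $\bnu^*$ is, so in either case it equals $\bnu^*$. In the order $\le$, the iterates of $F(\bnu^0)$ lie between these and the iterates of $(\delta_1,\dots,\delta_1)$. They therefore converge to $\bnu^*$.

(b) Monotonicity follows from that of $\F_{\alpha,s}(\bnu)$ in $\alpha$, $s$ and $\bnu$. For $s>0$ every fixed point is nontrivial, hence unique, and continuity follows by compactness. As $s\downarrow0$, $\bnu^*(1,s)$ decreases to a fixed point of $\F$ that dominates $\bnu^*(1,0)$. The two are equal by maximality.

(c) Let $|\pi|$ denote total mass. Lemma \ref{lem:order}(ii) gives $q(\W(\pi))\le1-e^{-|\pi|}$, first for $\pi$ supported away from $0$ and then in general. This bound is strictly less than $|\pi|$ if $\pi\neq0$. The same lemma shows that $q$ is subadditive under $*$, so \eqref{eq:tree} gives
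\[
q(\J_\ell(\bpi))\le\sum_{\ell'}\rho_{\ell\ell'}^2\,q(\W(\pi_{\ell'})).
\]
Also, $|\pi_\ell(\nu)|\le\beta_\ell\,q(\nu)$. For a nontrivial fixed point of $\F$, the positive vector $\bm q=(q(\nu_\ell))_\ell$ thus satisfies $\bm q<\mathsf A\bm q$ in every coordinate. Pairing with a nonnegative left Perron vector gives $r>1$. \qed

\subsection{Proof of Remark \ref{rem:bundle}}\label{app:bundle}

For one network put
\[
\Psi(\zeta)=\E_Q\big[\sqrt{1-\theta^2}\,e^{\mathrm i\zeta\atanh\theta}\big]=\int dP_+^{(1+\mathrm i\zeta)/2}\,dP_-^{(1-\mathrm i\zeta)/2}.
\]
This is multiplicative over independent networks. Since $\E_Q\theta=0$, we have $|\Psi(\zeta)-1|\le C_\zeta\E_Q\theta^2$. So $n(\Psi-1)$ is additive over the networks, up to a total error $O(1/n)$. Its real part is $\int\tau^{-2}(\chi_\zeta-1)\,d\Lambda_n$. For the combined layer, these integrals thus converge to those of $\Lambda$.

The case $\zeta=0$ bounds the masses, as the integrand is then at most $-1/2$. The integrals determine a measure on $[0,1)$ by uniqueness in the L\'evy--Khintchine formula, and the case $\zeta=0$ then determines its atom at $1$. So $\Lambda$ is the only limit point. \qed

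\section{Proof of Proposition \ref{prop:se}}\label{app:se}

We use induction on $t$. Suppose that the messages at time $t$ have limit $\bnu$, with no atoms at $1$. All class averages below converge in $L^1$, uniformly in the set and the color. We may therefore average them over colors. The forbidden colors make up a vanishing fraction. Fix a layer and drop its index, and put $q=q(\nu)$.

\paragraph{Step 1: The covariates}
Consider the features of color $k\notin S$, and let $S'=S\cup\{k\}$. Put $\sa=n^{-1}\langle\bx,\bm u^{t,S'}\rangle$ and $\sfb=n^{-1}\|\bm u^{t,S'}\|^2$. Both are bounded and tend to $q$. Given $\G_{S'}$, the $\hat v_a^{t,S}$ in this class are independent Gaussians with means $v_a\mu_n\sa/(1+\mu_n\sfb)$ and variance $\mu_n\sfb/(1+\mu_n\sfb)^2$. The class averages of $v_a\hat v_a$ and of $\hat v_a^2$ therefore tend to $\mu q/(1+\mu q)$. So do the averages over all features.

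Now let $i\in V_k$, and condition on $\G_{S'}$. The last term of \eqref{eq:mp2} is Gaussian, with mean $x_i\frac{\mu_n}n\langle\bm v,\hat{\bm v}^{t,S'}\rangle$ and variance $\frac{\mu_n}n\|\hat{\bm v}^{t,S'}\|^2$. These tend in probability to $x_i\sigma(q)$ and $\sigma(q)$.

\paragraph{Step 2: The network}
Fix $\zeta\in\mathbb R$. For $|\theta|\le1$, $y=\pm1$ and $|u|<1$, put
\[
\psi(\theta,y,u)=\theta^{-2}\big[(1+\theta y)\big(e^{\mathrm i\zeta\atanh(\theta u)}-1\big)-\mathrm i\zeta\theta u\big].
\]
This function is bounded and continuous, with value $\mathrm i\zeta yu-\zeta^2u^2/2$ at $\theta=0$. Since $\E_Q\theta=0$, the conditional characteristic function of the middle term of \eqref{eq:mp2} is, with $u_j=u_j^{t,S'}$,
\[
\prod_j\Big(1+\E_Q\big[\theta^2\psi(\theta,x_ix_j,u_j)\big]\Big)=\exp\Big(n\,\E_Q\Big[\theta^2\,\frac1n\sum_j\psi(\theta,x_ix_j,u_j)\Big]+O(1/n)\Big).
\]
The function $\psi$ is uniformly continuous on $|u|\le1-\epsilon$, and $\nu$ has no atom at $1$. So the inner average converges in probability, uniformly in $\theta$, to
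\[
\bar\psi(\theta)=\theta^{-2}\,\E\big[(1+x_i\theta T)\big(e^{\mathrm i\zeta\atanh(\theta T)}-1\big)\big],
\]
where $T$ is the output of $\nu$ on a uniform input $X_0$. Here we used $\E[X_0\mid T]=T$ and $\E T=0$. The function $\bar\psi$ is even and continuous. By \eqref{eq:Lambda}, the characteristic function tends to $\exp\int\bar\psi\,d\Lambda$. This is the characteristic function of half the log-likelihood ratio of $\mathsf N_\Lambda(\nu)$ on input $x_i$. That ratio is almost surely finite, since $\nu$ has no atom at $1$.

\paragraph{Step 3: Averaging over a class}
Given $\G_{S'}$, the terms of \eqref{eq:mp2} for different $i\in V_k$ and different layers use disjoint observations, so they are independent. The conditional law of $(h_{i\ell})_\ell$ depends on $i$ only through $x_i$. By Steps 1 and 2, it converges in probability to the law of the half log-likelihood ratios of independent channels $\W(\pi_\ell(\nu_\ell)+s\delta_0)$ on inputs $x_i^\ell$.

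As $|V_k|\to\infty$, the law of large numbers gives the limit of the empirical law of $(x_i,(h_{i\ell})_\ell)$ over $V_k$. The map \eqref{eq:mp3} is continuous, and in the limiting experiment it computes the posterior mean. Hence the messages in $V_k$ have limit $\F_{1,s}(\bnu)$. This limit has no atoms at $1$, because the limiting fields are finite. Averaging over $k$ completes the induction. \qed

\section{Proof of Results in Section \ref{sec:area}}\label{app:area}

We use the function
\[
\Phi(y)=\tfrac12\big[(1+y)\log(1+y)+(1-y)\log(1-y)\big]=\sum_{d\ge1}\frac{y^{2d}}{2d(2d-1)},\qquad|y|\le1 .
\]

\subsection{Proof of Lemma \ref{lem:deriv}}

Let $O_e$ range over all pair observations and covariate rows. The mutual information is affine in the retention probability of each of them. Hence
\[
n\,\partial_\alpha I_n=\sum_eI(\bx;O_e\mid\bm D_\alpha^{-e},\bm Y_s),
\]
where $\bm D^{-e}_\alpha$ omits $O_e$. Given $\bx$, $O_e$ is independent of $(\bm D_\alpha^{-e},\bm Y_s)$. So for any law $R$ computed from the latter,
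\begin{equation}\label{eq:KL}
I(\bx;O_e\mid\bm D_\alpha^{-e},\bm Y_s)\le\E\,\mathrm{KL}\big(P_{O_e\mid\bx}\,\|\,R\big).
\end{equation}
The choices $R=Q$ and $R=N(0,I_n)$ give the bounds $\lambda_{\ell,n}/n$ and $\mu_{\ell,n}/2$. This proves uniform boundedness.

Now fix a layer and drop its index. Let $\bm u=\bm u^{t_0,\emptyset}$ be its messages from the zero start, and let $\nu$ be their limit.

\paragraph{Pairs}
By symmetry, the left side of \eqref{eq:KL} is the same for all pairs in the layer. The algorithm never uses a pair inside a color class. For distinct $i,j\in V_1$ and $\eta<1$, we may thus take $R=(1+\eta\theta u_iu_j)Q$. The divergence equals $\E_Q[\theta^2g(\theta,x_ix_j,\eta u_iu_j)]$, where
\[
g(\theta,y,w)=\theta^{-2}\Big[(1+\theta y)\log\frac{1+\theta y}{1+\theta w}-\theta(y-w)\Big].
\]
This function is continuous on $[-1,1]\times\{\pm1\}\times[-\eta,\eta]$. Average over $i,j\in V_1$ and apply Proposition \ref{prop:se}. With $T,T'$ independent outputs of $\nu$, the average of $g$ converges, uniformly in $\theta$, to the even function
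\[
\theta^{-2}\big(\Phi(\theta)-\E[(1+\theta TT')\log(1+\eta\theta TT')]\big)\le\theta^{-2}\big(\Phi(\theta)-\E\Phi(\theta TT')\big)+1-\eta .
\]
The inequality holds because the divergence between signs with means $y$ and $\eta y$ is at most their $\chi^2$-divergence, which is at most $(1-\eta)y^2$. There are $\binom n2$ pairs. Letting $n\to\infty$ and then $\eta\to1$, we find that they contribute at most $\frac12\sum_d\kappa_d(1-q_d(\nu)^2)$ to $\limsup_n\partial_\alpha I_n$.

\paragraph{Rows}
Given $\bx$, a row has law $N(0,I_n+\mu_n\bx\bx^\top/n)$. Compute $\bm u$ without this row, and take $R=N(0,I_n+\mu_n\bm u\bm u^\top/n)$. With $\sa=\langle\bx,\bm u\rangle/n$ and $\sfb=\|\bm u\|^2/n$, the divergence is
\[
\frac12\Big[\mu_n-\frac{\mu_n(\sfb+\mu_n\sa^2)}{1+\mu_n\sfb}+\log\frac{1+\mu_n\sfb}{1+\mu_n}\Big].
\]
It is bounded, and it tends in probability to $\frac12[\mu(1-q)+\log\frac{1+\mu q}{1+\mu}]$ with $q=q(\nu)$. There are $(1+o(1))n/c$ rows. Summing over the layers and letting $t_0\to\infty$ proves the lemma. \qed

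\subsection{Proof of Lemma \ref{lem:bethe}}

Put $\bpi^y=(1-y)\bpi+y\bpi'$. We claim that
\begin{equation}\label{eq:dI}
\sI(\bpi')-\sI(\bpi)=\int_0^1\sum_\ell\sum_{d\ge1}\frac{1-q_d(\J_\ell(\bpi^y))}{2d(2d-1)}\int\tau^{2d-2}\,d(\pi'_\ell-\pi_\ell)\;dy .
\end{equation}
One more observation of $X^\ell$ through $\delta_\tau$ raises the mutual information by $\Phi(\tau)-\E\Phi(\tau T)$, where $T$ is the current posterior mean of $X^\ell$. For measures supported away from $0$, \eqref{eq:dI} follows by differentiating in the finite Poisson intensities.

The general case follows because both sides are continuous in $(\bpi,\bpi')$. Indeed, the series converges uniformly. Also, $\sI(\bpi)$ is the integral against $\prod_\ell\W(\pi_\ell)$ of a continuous function, namely the mutual information for the channels $\delta_{\tau_1},\dots,\delta_{\tau_m}$.

Move $(\alpha,s)$ along a segment parallel to an axis, and take $\bpi=\bpi_{\alpha,s}(\bnu^*(\alpha,s))$. Then $\J(\bpi)=\bnu^*$, and
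\[
\frac{\int\tau^{2d-2}\,d\pi_\ell}{2d(2d-1)}=\alpha\kappa_{\ell d}\,q_{\ell d}+\tfrac12\mathbf 1\{d=1\}\big(\alpha\sigma_\ell(q_\ell)+s\big).
\]
By Proposition \ref{prop:fp}(b), each $q_{\ell d}$ is continuous and monotone along the segment. Apply \eqref{eq:dI} to the cells of a partition whose mesh tends to zero. By uniform continuity and $\sum_d\kappa_{\ell d}<\infty$, we obtain the Riemann--Stieltjes identity
\[
\mathrm d\sI=\sum_\ell\Big[\sum_{d\ge1}\kappa_{\ell d}(1-q_{\ell d})\,\mathrm d(\alpha q_{\ell d})+\frac12(1-q_\ell)\,\mathrm d\big(\alpha\sigma_\ell(q_\ell)+s\big)\Big].
\]
The covariate part of $\Gamma_\ell$ has derivative $-\frac12(1-q)\sigma_\ell'(q)$ in $q$. So when we add $\mathrm d(\alpha\sum_\ell\Gamma_\ell)$, all terms in $\mathrm dq_{\ell d}$ cancel. What remains is
\[
\mathrm d\xi=\Upsilon\,\mathrm d\alpha+\frac12\sum_\ell(1-q_\ell)\,\mathrm ds .
\]
The coefficients are continuous, and the lemma follows. \qed

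\section{Proof of Results in Section \ref{sec:init}}\label{app:init}

\subsection{Proof of Lemma \ref{lem:M}}

In this proof $\lambda_\ell$ and $\mu_\ell$ stand for $\lambda_{\ell,n}$ and $\mu_{\ell,n}$. Let $\mathsf A_n$ have entries $\rho_{\ell\ell'}^2(\lambda_{\ell'}+\mu_{\ell'}^2p_{\ell'}/n)$ and spectral radius $r_n\to r$. Let $\bm g$ be its right Perron vector, with $\max_\ell g_\ell=1$. The eigenvalue equation gives $g_\ell\ge\min_{k,k'}\rho_{kk'}^2$. In the norm $|\bm z|_g=\max_\ell|z_\ell|/g_\ell$, we have $|\mathsf A_n\bm z|_g\le r_n|\bm z|_g$.

\paragraph{Construction}
Choose an integer $C_1>2$ such that $\omega=(1-2/C_1)^{-1}$ satisfies $\varrho:=\omega^3/r<1$. Choose $L=O(\log\log n)$ with $\varrho^L\le N^{-11}$. Color the subjects and features as in Section \ref{sec:mp}, but with $K'=C_1L$ colors. For $|S|\le2L$ put $\omega_S=K'/(K'-|S|)\le\omega$.

Given $\bm w\in\mathbb R^n$, define linear messages, which vanish on the colors in $S$. For $a$ and $i$ of color $k\notin S$, with $S'=S\cup\{k\}$, let
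\begin{align*}
u^{0,S}_{i\ell}&=\omega_S\,g_\ell\,w_i/\rho_{o\ell},&
\hat v^{t,S}_{a\ell}&=\omega_S\sqrt{\mu_\ell/n}\sum_jB^\ell_{aj}u^{t,S'}_{j\ell},\\
u_{i\ell}^{t+1,S}&=\frac{\omega_S}{r_n}\sum_{\ell'}\rho_{\ell\ell'}h_{i\ell'},&
h_{i\ell}&=\sum_{j\neq i}\theta^\ell_{ij}u^{t,S'}_{j\ell}+\sqrt{\mu_\ell/n}\sum_aB_{ai}^\ell\hat v^{t,S'}_{a\ell}.
\end{align*}
Set $M\bm w=\bm u_{\cdot o}^{L,\emptyset}/g_o$. This is linear in $\bm w$, and costs $O(L2^{K'}n^2)=O(n^2N^C)$ operations.

We analyze two inputs. The first is $\bm w=\bx^o$, for which we put $\iota=1$. The second is an independent uniform sign vector, for which we put $\iota=0$. Consider, in every class, the averages of $x_i^\ell$, $x_i^\ell x_i^{\ell'}$, $w_ix_i^\ell$, $(v_a^\ell)^2$ and $(v^\ell_a)^4$. By Chebyshev's inequality, all are within $n^{-1/3}$ of their expectations with probability $1-O(n^{-1/4})$. We condition on such $\bx,\bm v,\bm w$.

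\paragraph{Conditional moments}
For each $t$, $S$ and $\ell$ put
\[
\sa_\ell=\tfrac1n\langle\bx^\ell,\bm u_{\cdot\ell}\rangle,\quad \sfb_\ell=\tfrac1n\|\bm u_{\cdot\ell}\|^2,\quad\hat\sa_\ell=\tfrac1n\langle\bm v^\ell,\hat{\bm v}_{\cdot\ell}\rangle,\quad\hat\sfb_\ell=\tfrac1n\|\hat{\bm v}_{\cdot\ell}\|^2 .
\]
Given $\G_{S'}$, the new messages in class $k$ are independent across subjects and across features. The $h_{i\ell}$ are also independent across layers. With the right sides evaluated at $(t,S')$, their conditional moments satisfy
\begin{equation}\label{eq:moments}
\begin{aligned}
\E\hat v_{a\ell}&=\omega_S\mu_\ell v_a^\ell\sa_\ell,&\Var\hat v_{a\ell}&=\omega_S^2\mu_\ell\sfb_\ell,\\
\E h_{i\ell}&=x_i^\ell(\lambda_\ell\sa_\ell+\mu_\ell\hat\sa_\ell),&\Var h_{i\ell}&\le\lambda_\ell\sfb_\ell+\mu_\ell\hat\sfb_\ell+x_i^\ell\vartheta_\ell .
\end{aligned}
\end{equation}
Here $\vartheta_\ell=\E_Q[\theta^3]\sum_jx_j^\ell u_{j\ell}^2$. It does not depend on $i$, and $|\vartheta_\ell|\le\lambda_\ell\sfb_\ell$.

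\paragraph{Concentration}
Given $\bx$, the first four moments of $\theta_{ij}^\ell$ are $O(1/n)$. Rosenthal's and H\"older's inequalities thus give
\[
\E\Big[\Big(\sum_j\theta_{ij}^\ell u_{j\ell}\Big)^4\,\Big|\,\G_{S'}\Big]\le\frac Cn\sum_ju_{j\ell}^4 .
\]
The Gaussian terms satisfy the analogous bounds, with an extra factor $1+(v_a^\ell)^4$ for $\hat v_{a\ell}$. By induction, $n^{-1}\E\|\bm u^{t,S}\|_4^4$ and $n^{-1}\E\|\hat{\bm v}^{t,S}\|_4^4$ are at most $C^{L}=N^{O(1)}$.

So the contribution of one class to any of $\sa_\ell,\sfb_\ell,\hat\sa_\ell,\hat\sfb_\ell$ has expected conditional variance $N^{O(1)}/n$. There are $N^{O(1)}$ such contributions. With probability $1-O(n^{-1/4})$, all lie within $n^{-1/4}$ of their conditional means.

\paragraph{The recursion}
On this event, sum \eqref{eq:moments} over the classes. The term $x_i^\ell\vartheta_\ell$ averages out. Let a bar denote the average over $k\notin S$ of a quantity at $(t,S\cup\{k\})$. As long as the statistics are bounded, the following hold up to errors $O(n^{-1/5})$:
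\begin{align*}
\hat\sa^{t,S}_\ell&=\frac{\mu_\ell p_\ell}n\,\overline{\sa_\ell},&
\hat\sfb^{t,S}_\ell&=\omega_S\frac{\mu_\ell p_\ell}n\,\overline{\sfb_\ell+\mu_\ell\sa_\ell^2},\\
\sa_\ell^{t+1,S}&=\frac1{r_n}\sum_{\ell'}\rho_{\ell\ell'}^2\,\overline{\lambda_{\ell'}\sa_{\ell'}+\mu_{\ell'}\hat\sa_{\ell'}},&
\sfb_\ell^{t+1,S}&\le\frac{\omega_S}{r_n^2}\sum_{\ell'}\rho_{\ell\ell'}^2\,\overline{\lambda_{\ell'}\sfb_{\ell'}+\mu_{\ell'}\hat\sfb_{\ell'}}+C\,\overline{|\sa|_g^2+|\hat\sa|_g^2}.
\end{align*}
Let $\Delta_t=\max_S|\sa^{t,S}-\iota\bm g|_g$ and $E_t=\max_S|\sfb^{t,S}|_g$. Then $\Delta_0=O(n^{-1/5})$ and $E_0\le C$. For large $n$ we have $\omega^2/r_n\le\varrho$, so
\[
\Delta_{t+1}\le\Delta_t+O(n^{-1/5}),\qquad E_{t+1}\le\varrho E_t+C(\iota+\Delta_t)^2+O(n^{-1/5}).
\]
By induction the statistics stay bounded, with $\Delta_L=o(1)$ and $E_L\le C(\iota+N^{-11})$. For $\iota=1$, this gives the first two claims.

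For $\iota=0$, it gives $\|M\bm w\|^2\le CnN^{-11}$ with probability $1-O(n^{-1/4})$. For any fixed $M$, a uniform sign vector satisfies $\E\|M\bm w\|^2=\|M\|_F^2$ and $\E\|M\bm w\|^4\le3\|M\|_F^4$. By the Paley--Zygmund inequality, $\|M\bm w\|^2\ge\frac12\|M\|_F^2$ with probability at least $1/12$. The third claim follows. \qed

\subsection{Proof of Lemma \ref{lem:W}}

If $\lambda_o>0$, set aside subjects, and for each such subject $a$ put $\phi^a_j=\sqrt n\,\theta^o_{aj}$ and $\varsigma_a=x_a^o$. Otherwise $\mu_o>0$. In that case set aside features of layer $o$, and put $\phi^a_j=B^o_{aj}$ and $\varsigma_a=v^o_a$. Here $j$ ranges over the remaining subjects.

In both cases the vectors $\bm\phi^a$ are i.i.d.\ and independent of the remaining data, given $\bx$. Given also $\varsigma_a$, the coordinates of $\bm\phi^a$ are independent with bounded variances, and its mean is $b\varsigma_a\bm e$. The known number $b$ is bounded away from $0$ and $\infty$. Moreover, $\E\varsigma_a^2=1$ and $\E\varsigma_a^4\le3$.

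Let $W_{ii}=1/n$. For $i\ne j$, let $W_{ij}$ be the average over $a$ of $\phi_i^a\phi_j^a/b^2$. Then $\E[W\mid\bx]=\bm e\bm e^\top$, and $W\bm w$ can be computed from the vectors $\bm\phi^a$ in $O(n^2)$ operations.

Write $\bm\phi^a=b\varsigma_a\bm e+\tilde{\bm\phi}$ in the sum $\sum_{i\ne j}w_iw'_j\phi_i^a\phi_j^a$. The part free of $\tilde{\bm\phi}$ is at most $2b^2\varsigma_a^2\|\bm w\|\|\bm w'\|$ in absolute value. By independence of the centered coordinates, the linear and quadratic parts have second moments at most $C\|\bm w\|^2\|\bm w'\|^2$. Averaging $\lceil n/N^2\rceil$ independent copies gives the variance bound. \qed

\subsection{Proof of Proposition \ref{prop:weak}}

Set aside $J=\lceil N\rceil$ probe matrices $W_1,\dots,W_J$. This deletes $o(n)$ subjects or features. Build $M$ from the rest, draw $\bm z_0\sim N(0,I_n)$, and compute
\[
\bm u_0=M\bm z_0,\qquad\bm u_k=MW_k\bm u_{k-1}\quad(1\le k\le J).
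\]
Condition on $\bx$ and on a matrix $M$ that satisfies Lemma \ref{lem:M}. Then $b:=\|M^\top\bm e\|$ lies in $[\frac34,\sqrt n\,N^{-5}]$. Put $a_k=\langle\bm e,\bm u_k\rangle$ and $\bm z_k=(W_k-\bm e\bm e^\top)\bm u_{k-1}$, so that
\[
\bm u_k=a_{k-1}M\bm e+M\bm z_k .
\]
By Lemma \ref{lem:W}, conditionally on $\bm u_{k-1}$,
\[
\E\|M\bm z_k\|^2\le CN^{-8}\|\bm u_{k-1}\|^2,\qquad\E\langle\bm e,M\bm z_k\rangle^2\le CN^2b^2n^{-1}\|\bm u_{k-1}\|^2 .
\]
Also, $a_0\sim N(0,b^2)$ and $\E\|\bm u_0\|^2\le nN^{-10}$. So with probability $1-O(1/N)$, we have $|a_0|\ge b/N$ and $\|\bm u_0\|\le\sqrt n\,N^{-4}$, and for all $1\le k\le J$,
\[
\|M\bm z_k\|\le N^{-3}\|\bm u_{k-1}\|,\qquad|\langle\bm e,M\bm z_k\rangle|\le N^2b\,n^{-1/2}\|\bm u_{k-1}\| .
\]

Let $R_k=\|\bm u_k\|/|a_k|$ and $R_*=\sqrt n\,N^{-3}/b$. Then $N^2\le R_*\le\sqrt n$ and $R_0\le R_*$. If $R_{k-1}\le R_*$, then $|a_k|\ge(\frac34-\frac1N)|a_{k-1}|\ge\frac12|a_{k-1}|$. Hence
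\[
R_k\le2C_0+2N^{-3}R_{k-1}\le R_* .
\]
Iterating this bound gives $R_J\le3C_0$ for large $n$.

Put $\gamma_0=1/(3C_0)$, and rescale $\bm u_J$ to have norm $\sqrt n$. Then $|\langle\bm u_J,\bx^o\rangle|\ge\gamma_0n$. Truncate its entries to $[-2/\gamma_0,2/\gamma_0]$, which changes this inner product by at most $\gamma_0n/2$. Next subtract the mean. This changes it by $o(n)$, since $|\sum_jx^o_j|\le n^{3/4}$ with probability $1-O(n^{-1/2})$. Finally, multiply by $\gamma_0/4$, and pad with zeros for any subjects set aside.

The resulting $\bm w\in[-1,1]^n$ has zero sum and $|\langle\bm w,\bx^o\rangle|\ge(\gamma_0^2/8-o(1))n$. So $\gamma=\gamma_0^2/20$ suffices. \qed

\end{document}
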